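\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\x{\hfill$\square$\bigskip}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Arf}{Arf}

\begin{document}

\title{Generalized Kasami-Welch Functions:\\ Their Walsh Values, and Which of Them Are APN}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $n$ be odd. We study the power functions on $\F_{2^n}$ with exponent $(2^a+1)/(2^b+1)$. We prove that the only APN functions among them are the Gold and Kasami-Welch functions and their inverses, with no restriction on the size of $n$, $a$ or $b$. When $a^2-b^2$ is prime to $n$ we also determine the exact set of Walsh values. For instance, the exponent $(2^{tk}+1)/(2^k+1)$ has exactly $t$ values if $t\ge3$ is odd, $n>t^2$, and $k(t^2-1)$ is prime to $n$. The proof constructs quadratic forms with a prescribed radical from singular plane curves over $\F_2$.
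\end{abstract}

\section{Introduction}

Throughout, $n\ge 3$ is odd and $L=\F_{2^n}$. A function $f:L\to L$ is \emph{almost perfect nonlinear} (APN) if $z\mapsto f(z+c)+f(z)$ is two-to-one for every $c\ne0$. Its \emph{Walsh values} are the numbers
\[
W(A,B)=\sum_{z\in L}(-1)^{\Tr(Af(z)+Bz)},\qquad A\in L^*,\ B\in L,
\]
and $f$ is \emph{almost bent} if they all lie in $\{0,\pm2^{(n+1)/2}\}$. These two properties give the best possible resistance to differential and to linear cryptanalysis.

The Gold functions $z^{2^k+1}$ and the Kasami-Welch functions $z^{4^k-2^k+1}$ have both properties when $\gcd(k,n)=1$. Aubry, McGuire and Rodier \cite{AMR} conjectured that, up to equivalence, no other polynomial stays APN on infinitely many fields, and they proved this in many degrees. Monomials were settled by Hernando and McGuire \cite{HM}, and quadratic polynomials by Fan \cite{Fan}. These results come from Weil-type bounds, and they apply when the degree is below roughly $2^{n/4}$. Behind them is the question of what happens on a given field in any degree. For power functions the expected answer is due to Dobbertin \cite{Do}.

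\bigskip
{\bf Conjecture:} Up to equivalence, every APN power function belongs to the Gold, Kasami-Welch, Welch, Niho, inverse or Dobbertin family.
\bigskip

We prove the conjecture, in every odd dimension, for the \emph{generalized Kasami-Welch functions}
\begin{equation}\label{d}
f(z)=z^d,\qquad d\equiv\frac{2^a+1}{2^b+1}\pmod{2^n-1},\qquad a,b\in\Z/n\Z .
\end{equation}
We do not treat other exponents or even $n$. The substitution $z=v^{2^b+1}$ is a bijection, and it turns $W(A,B)$ into the character sum of the quadratic form
\[
Q_{A,B}(v)=\Tr\bigl(Av^{2^a+1}+Bv^{2^b+1}\bigr).
\]
So all Walsh values are divisible by $2^{(n+1)/2}$, and the usual divisibility test for almost bent functions excludes no member of the family. In the computations of Leander and Langevin \cite{LL}, which reach $n=33$, this family contains all but a few of the classes of exponents that pass the test.

Niho \cite{Ni} conjectured that, under certain hypotheses, the exponents $(2^{tk}+1)/(2^k+1)$ have at most five Walsh values. Langevin, Leander and McGuire \cite{LLM} found a counterexample. Johansen and Helleseth \cite{JH} studied the five-valued case $t=2$. The closest classification in all dimensions is that of Cheng and Hu \cite{CH} for the different family $z^{2^t-1}$, which combines a twisted Lang-Weil estimate with a computer verification. Our proof uses neither.

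Assume that $a+b$ and $a-b$ are prime to $n$. For prime $n$ this excludes only linear functions. We define
\[
\Lambda=\{(i,j)\in\Z^2:(a+b)i+(a-b)j\equiv0 \pmod n\}.
\]
Call $P\in\F_2[x,y]$ \emph{admissible} if
\begin{itemize}
\item its exponents lie in $\Lambda\cap[0,n]^2$,
\item the four monomials $1$, $x^n$, $y^n$, $x^ny^n$ all occur, and
\item $P(x,y)=x^ny^nP(1/x,1/y)$.
\end{itemize}
One example is $P_0=(1+x^n)(1+y^n)$. Let $\mu$ be the largest multiplicity of an admissible polynomial at the point $(1,1)$. Our results all come from the following theorem.

\begin{theorem}\label{main}
Suppose $\gcd(a^2-b^2,n)=1$. The set of Walsh values of the function (\ref{d}) is exactly
\[
\{0\}\cup\{\pm2^{(n+r)/2}: r\text{ odd},\ 1\le r<\mu\}.
\]
\end{theorem}

In Section 2 we estimate $\mu$ and deduce the classification. In Section 3 we attach an admissible polynomial to each form $Q_{A,B}$ with $AB\neq0$, which gives one inclusion in Theorem \ref{main}. In Section 4 we go back from the polynomial to the form, which is the harder direction.

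The method adapts the dictionary between difference operators and sheaves on curves, due to Krichever \cite{Kr} and, for Frobenius operators, to Drinfeld \cite{Dr}; see also Mumford \cite{Mu}. The dimension count in Lemma \ref{operator} is Drinfeld's vanishing argument. That self-dual sheaves give symmetric determinantal representations is classical \cite{Be}. The additional work here is to prescribe the sheaf at a singular point, over $\F_2$, and to control the quadratic form and its Arf invariant as well as the bilinear form.

We fix some notation. Let $R=\F_2[\Lambda]\subset\F_2[x^{\pm1},y^{\pm1}]$. Put $s=x+1$ and $t=y+1$, and let $\OO=\F_2[[s,t]]$, with maximal ideal $\m$. As $\Lambda$ has odd index, $\OO$ is the completion of $R$ at $R\cap\m$. A bar denotes the involution $x\mapsto1/x$, $y\mapsto1/y$. For a matrix $H$ over $\OO$ we write $H^*=\overline H^{\,T}$, and $H(0)$ for its reduction modulo $\m$. Finally
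\[
\eps=x^ny^n,\qquad D(H)=H+\eps H^*,
\]
and we call a scalar or square matrix $H$ \emph{Hermitian} if $H=\eps H^*$. Every $D(H)$ is Hermitian, and so is every admissible polynomial.

\section{Exponent not Gold or Kasami-Welch}

Except in Theorem \ref{APN}, we assume from now on that $\gcd(a^2-b^2,n)=1$.

\begin{lemma}\label{D}
For $j\ge0$, the set $D(\m^j)$ consists of the Hermitian elements of $\m^{j+1}$. Every Hermitian scalar lies in $\m$, and $D(\phi)\equiv\phi(0)(s+t)\pmod{\m^2}$ for $\phi\in\OO$.
\end{lemma}

Proof:
We have $\bar s=s+s^2+\cdots$, $\bar t=t+t^2+\cdots$ and $\eps=1+s+t+\cdots$. So if $\phi$ is homogeneous of degree $j$, then modulo $\m^{j+2}$
\[
D(\phi)\equiv\partial\phi:=(s+t)\phi+s^2\phi_s+t^2\phi_t,
\]
where subscripts denote partial derivatives. One checks on monomials that $(\partial\phi)_s+\partial(\phi_s)=\phi$. A Hermitian element is killed by $D$, so its lowest form $\phi$ satisfies $\partial\phi=0$, and hence $\phi=\partial(\phi_s)$. In particular $\phi$ is not a nonzero constant. Subtract $D(\phi_s)$, repeat, and use the completeness of $\OO$.
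\x

Let $\Lambda'=\Z(a+b,a-b)+n\Z^2$. This lattice has index $n$, and it is $n$ times the dual of $\Lambda$. Choose a nonzero $(p,q)\in\Lambda'$ for which
\[
w=|p|+|q|
\]
is least. Minkowski's theorem gives $w^2\le 2n$, and the inequality is strict because $n$ is odd. Also $\gcd(p,n)=\gcd(q,n)$. As $w<n$, it follows that $pq\ne0$.

\begin{lemma}\label{width}
We have $\mu\le w$. If $1\le r\le w-1$ and $r\max(|p|,|q|)<n$, then $\mu\ge r+1$. In particular $\mu>w/2$ always, and $\mu=w$ if $n>(w-1)^2$.
\end{lemma}

Proof:
If $P$ is admissible then $P(Z^p,Z^q)$ is a Laurent polynomial in $Z^n$. Its extreme terms come from two corners of the square, and their degrees in $Z^n$ differ by $w$. Since $n$ is odd, it vanishes to order at most $w$ at $Z=1$. Thus $\mu\le w$.

The function $(pi+qj)/n$ maps $\Lambda$ onto $\Z$, because $(p,q)$ is primitive in $\Lambda'$. Its kernel is generated by $(q,-p)$. Exactly $w-1$ of its integer level lines meet the open square $(0,n)^2$. Measured in steps of $(q,-p)$, the $c$-th of these chords has length
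\[
\frac{n}{|pq|}\min(c,\,w-c,\,|p|,\,|q|).
\]
Note that $n/|pq|\ge4n/w^2>2$. Let $0\le j<r$. The chords with $\min(c,w-c)\ge\lfloor j/2\rfloor+1$ are consecutive, and there are at least $r-j$ of them. Each has length greater than $j+1$, so it contains $j+1$ consecutive points of $\Lambda$.

Write $R=\F_2[\xi^{\pm1},\eta^{\pm1}]$ with $\xi=x^qy^{-p}$, so that $\OO=\F_2[[1+\xi,1+\eta]]$. Let $I$ be the span of the monomials of $R$ with exponent in the open square. We have shown that $I$ contains an element $\xi^{i_c}\eta^c(1+\xi)^j$ for each of $r-j$ consecutive integers $c$. These elements span $(1+\xi)^j\OO$ modulo $(1+\xi)^{j+1}\OO+\m^r$. As this holds for each $j<r$, the space $I$ maps onto $\OO/\m^r$.

Choose $\phi\in I$ with $1+x^n+\phi\in\m^r$. Then $D(1+x^n+\phi)=P_0+D(\phi)$ is admissible, and it lies in $\m^{r+1}$. For the last sentence take $r=\lfloor w/2\rfloor$ and $r=w-1$.
\x

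We can now classify the APN functions in the family.

\begin{theorem}\label{APN}
Let $n\ge3$ be odd and let $a,b$ be arbitrary. The following are equivalent.
\begin{enumerate}
\item The function (\ref{d}) is APN on $\F_{2^n}$.
\item It is almost bent.
\item Up to order and signs, $(a,b)\equiv(k,0)$ or $(3k,k)\pmod n$ with $\gcd(k,n)=1$.
\end{enumerate}
In the third case it is a Gold or Kasami-Welch function or the inverse of one, composed with a power of Frobenius.
\end{theorem}

Proof:
By Chabaud and Vaudenay \cite{CV}, a function is APN if and only if $\sum W^2(W^2-2^{n+1})=0$, where the sum is over $A\ne0$ and all $B$. Here every term is nonnegative, so 1 and 2 are equivalent.

If $e=\gcd(a\pm b,n)>1$ for one of the signs, then $f$ is additive on $\F_{2^e}$, so it is not APN. Condition 3 also fails in this case. We may therefore assume $\gcd(a^2-b^2,n)=1$.

We claim that $w\ge4$ implies $3\max(|p|,|q|)<n$. If $w\ge5$ then $3(w-1)<w^2/2<n$. If $w=4$ then $n\ge9$, and the claim can fail only when $n=9$ and $\{|p|,|q|\}=\{1,3\}$. This contradicts $\gcd(p,n)=\gcd(q,n)$.

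By Lemma \ref{width}, $\mu\ge4$ if and only if $w\ge4$. By Theorem \ref{main}, $f$ is almost bent if and only if $w\le3$. The latter means that $(a+b,a-b)$ is, up to order and signs, a unit multiple of $(1,1)$ or $(2,1)$ modulo $n$. This is condition 3.
\x

The same estimates give the true number of values in Niho's problem.

\begin{corollary}
\begin{enumerate}
\item Let $t\ge3$ be odd, $n>t^2$ and $\gcd(k(t^2-1),n)=1$. Then the exponent $(2^{tk}+1)/(2^k+1)$ has exactly $t$ Walsh values.
\item Let $n\ge37$ and $\gcd(a^2-b^2,n)=1$. Then (\ref{d}) has exactly five Walsh values if and only if, up to order and signs, $(a,b)$ is a unit multiple of $(2,1)$, $(5,1)$ or $(5,3)$ modulo $n$.
\item Let $n$ be prime. Every function (\ref{d}) has at most $1+\sqrt{2n}$ Walsh values, and some have more than $\sqrt n/2$.
\end{enumerate}
\end{corollary}

Proof:
The number of values is $2\lfloor\mu/2\rfloor+1$. Two independent vectors of $\Lambda'$ have determinant at least $n$ in absolute value, so the product of their $\ell^1$-norms is at least $n$.

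In 1 the lattice $\Lambda'$ contains $((t+1)/2,(t-1)/2)$, which is primitive in $\Z^2$. Hence $w=t$, and then $\mu=t$.

In 2, if $w\ge6$ then $5(w-1)<\max(37,w^2/2)\le n$, so $\mu\ge6$. There are therefore five values exactly when $w$ is $4$ or $5$. The vectors $(2,\pm2)$ are not minimal because $n$ is odd, so this means that $\{|p|,|q|\}$ is $\{1,3\}$, $\{2,3\}$ or $\{1,4\}$. Conversely such a vector of $\Lambda'$ is minimal when $n\ge37$. These are the three stated cases.

In 3 the upper bound follows from $\mu\le w$, and is trivial for linear functions. There are $n-1$ possible lattices $\Lambda'$, and at most $J(J-1)$ of them have $w\le J$. Taking $J=\lfloor\sqrt n\rfloor$ shows that one of them has $w>\sqrt n$.
\x

\noindent
{\bf Remark}: An admissible polynomial has $(n-1)/2$ free coefficients, and the conditions on its multiplicity are affine over $\F_2$. So Theorem \ref{main} gives the Walsh values, and the nonlinearity, in time polynomial in $n$.

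\section{From Quadratic Forms to Curves}

\subsection{The Determinant}

Let $H$ be a Hermitian matrix over $\OO$. By Lemma \ref{D} we may write $H=D(\Phi)$ with $\Phi$ upper triangular. For a binary column vector $v$ put $Q_H(v)=v^T\Phi(0)v$. Then
\[
v^THv\equiv Q_H(v)(s+t)\pmod{\m^2},
\]
so any $\Phi$ with $H=D(\Phi)$ gives the same quadratic form $Q_H$. Its bilinear form is $H(0)$. Replacing $H$ by a \emph{congruent} matrix $g^*Hg$, with $g$ invertible, replaces $Q_H$ by $Q_H\circ g(0)$. An invertible principal block can be split off by a congruence, and the remaining block is its Schur complement.

We say that $H$ has \emph{type} $r$ if $\ker H(0)$ has dimension $r$ and $Q_H$ vanishes on it. We then write $\Arf H$ for the Arf invariant of the induced nondegenerate form. If $H$ has size $n$ and type $r$, then $r$ is odd and
\begin{equation}\label{gauss}
\sum_v(-1)^{Q_H(v)}=(-1)^{\Arf H}\,2^{(n+r)/2}.
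\end{equation}
If $Q_H$ does not vanish on $\ker H(0)$, the sum is zero.

Let $\sigma(c)=c^{2^{a+b}}$ and $\tau(c)=c^{2^{a-b}}$. Each generates the Galois group of $L$. Let $\A=\bigoplus_{i,j\in\Z} LX^iY^j$ be the ring in which
\[
XY=YX,\qquad Xc=\sigma(c)X,\qquad Yc=\tau(c)Y .
\]
It has no zero divisors, and Newton polygons add under multiplication. We identify $R$ with a central subring by $x^iy^j=X^iY^j$. Then
\[
\A=\bigoplus_{i=0}^{n-1}(L\otimes R)X^i .
\]

Fix a basis of $L$ that is self-dual for the trace form. Send $cX^iY^j$ to $x^iy^j$ times the binary matrix of $c\sigma^i\tau^j$. This gives an isomorphism
\begin{equation}\label{matrix}
\A\otimes_R\OO\cong M_n(\OO),
\end{equation}
since both sides are free of rank $n^2$ and the map is onto modulo $\m$. On $\A$ the operation $*$ becomes $(cX^iY^j)^*=X^{-i}Y^{-j}c$.

The determinant of an element of $\A$ lies in $R$. Indeed, after extending scalars to $L$ there is a basis indexed by $\Z/n\Z$ in which $cX^iY^j$ is a diagonal matrix times a shift by $(a+b)i+(a-b)j$. The displacements of a permutation of $\Z/n\Z$ add up to zero.

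Put $l=(n-1)/2$ and
\[
K_{A,B}=D\bigl(AX^{l+1}Y^{l+1}+BX^{l+1}Y^{l}\bigr).
\]
These are all the Hermitian elements of $\A$ with exponents in $\{l,l+1\}^2$. We have $\sigma^{l+1}\tau^{l+1}(v)=v^{2^a}$ and $\sigma^{l+1}\tau^l(v)=v^{2^b}$, so the quadratic form of $K_{A,B}$ is $Q_{A,B}$.

\begin{lemma}\label{necessary}
If $AB\ne0$ then $\det K_{A,B}=\eps^lP$ with $P$ admissible. If moreover $K_{A,B}$ has type $r$, then $P\in\m^{r+1}$.
\end{lemma}

Proof:
The matrix $(xy)^{-l}K_{A,B}$ is a combination of $1,x,y,xy$ whose four coefficients are invertible binary matrices. So its determinant $P$ has exponents in $[0,n]^2$ and contains the four corners. We have seen that $P\in R$, and $K_{A,B}=\eps K_{A,B}^*$ gives $P=\eps\overline P$.

A matrix of type $r$ is congruent to $K_1\oplus K_2$, where $K_1$ is invertible and $K_2$ has size $r$ and entries in $\m$. Modulo $\m^2$ the matrix $K_2$ is an alternating matrix of linear forms. Its size is odd, so $\det K_2\in\m^{r+1}$.
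\x

\subsection{Near the Point $(1,1)$}

Over $\OO$ the converse of Lemma \ref{necessary} is elementary.

\begin{lemma}\label{model}
Let $r\le n$ be odd and let $P\in\m^{r+1}$ be Hermitian. There is a Hermitian $H\in M_n(\OO)$ of type $r$ with $\Arf H=0$ and $\det H=\eps^lP$.
\end{lemma}

Proof:
Write $r=2j+1$, and $P=D(\phi)$ with $\phi\in\m^r$. Let $\theta$ be the column $(t^j,st^{j-1},\dots,s^j)^T$. The entries of $\theta$ generate $\m^j$, and so do those of $\bar\theta$. Hence $\phi=\theta^*\Phi\theta$ for a matrix $\Phi$ with entries in $\m$.

Let $C$ be the $j\times(j+1)$ matrix with $s$ on the diagonal, $t$ just above it, and zeros elsewhere. Its maximal minors are the entries of $\theta$. Laplace expansion gives
\[
\det\begin{pmatrix}0&C\\ \eps C^*&D(\Phi)\end{pmatrix}=\eps^j\,\theta^*D(\Phi)\theta=\eps^jP .
\]
This $r\times r$ matrix is $D$ of a matrix with entries in $\m$, so its quadratic form is zero. Take its direct sum with $(n-r)/2$ copies of $\left(\begin{smallmatrix}0&1\\ \eps&0\end{smallmatrix}\right)$.
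\x

A unit $u\in\OO$ with $u=\bar u$ satisfies
\[
u\equiv1+\chi(u)s^2\pmod{(t,s^3)}
\]
for some $\chi(u)\in\F_2$. The map $\chi$ is a homomorphism. It vanishes on $g\bar g$ for every unit $g$, since $g\equiv1+\alpha s+\beta s^2$ gives $g\bar g\equiv1+(\alpha+\alpha^2)s^2=1$.

\begin{lemma}\label{compare}
Let $H,K\in M_n(\OO)$ be Hermitian with nonzero determinants, and suppose $K^{-1}+H^{-1}\in M_n(\OO)$. If $H$ has type $r$ then so has $K$. Moreover $\det K/\det H$ is a unit, and
\[
\Arf K=\Arf H+\chi(\det K/\det H).
\]
\end{lemma}

Proof:
Put $Z=K^{-1}+H^{-1}$. From $H=(1+HZ)K$ and $K=(1+KZ)H$ we see that $K(0)$ and $H(0)$ have the same kernel, and that the ratio of the determinants is a unit. This ratio is fixed by the bar.

Apply one congruence to both matrices so that $H=H_1\oplus H_2$, with $H_1$ invertible and $H_2(0)=0$. The first block $K_1$ of $K$ is then invertible. So $K$ is congruent to $K_1\oplus K_2$, where the Schur complement satisfies $K_2(0)=0$ and
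\[
K_2^{-1}=H_2^{-1}+Z_2 .
\]
Here $Z_2$ is the last block of $Z$. Thus $H_2+K_2=K_2Z_2H_2\equiv0\pmod{\m^2}$, and $K$ has type $r$.

We claim that $\det H_2/\det K_2=\det(1+Z_2H_2)$ is $1$ modulo $(t,s^3)$. Set $t=0$ and write $H_2\equiv sH'\pmod{s^2}$ and $Z'=Z_2(0)$. The matrix $H'$ is alternating because $H$ has type $r$, and $Z'$ is alternating because $\eps Z_2$ is Hermitian. Put $\alpha=\sum_{i<j}Z'_{ij}H'_{ij}$.

In the trace $\sum_{i,j}(Z_2)_{ij}(H_2)_{ji}$, the terms $(i,j)$ and $(j,i)$ are conjugate and the terms with $i=j$ are divisible by $s^3$. So the trace is $\alpha s^2$ modulo $s^3$. By the Cauchy-Binet formula, the sum of the principal $2\times2$ minors of $Z'H'$ is $\sum_{I,J}\det Z'_{IJ}\det H'_{JI}$. The terms with $I\ne J$ cancel in pairs, and the rest add up to $\alpha^2$. Hence $\det(1+Z_2H_2)\equiv1+(\alpha+\alpha^2)s^2=1$, as claimed.

It remains to show that $\chi(\eps^{-j}\det H_1)=\Arf H_1$ for an invertible Hermitian matrix of size $2j$. Both sides are invariant under congruence and additive in direct sums. So we may take $H_1=\left(\begin{smallmatrix}h_1&g\\ \eps\bar g&h_2\end{smallmatrix}\right)$ with $g$ a unit. The determinant is $\eps g\bar g+h_1h_2$, and modulo $(t,s^3)$ we have $h_1h_2\equiv Q_{H_1}(1,0)\,Q_{H_1}(0,1)\,s^2$.
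\x

\section{From Curves to Quadratic Forms}

In this section $P$ is an admissible polynomial with $P\ne P_0$.

\subsection{The Points at Infinity}

The polynomial $P$ is irreducible in $L\otimes R$. Indeed, the Newton polygon of a factor is a rectangle, possibly degenerate, with vertices in $\Lambda$ and sides parallel to the axes. Its side lengths are therefore multiples of $n$, and a proper factorization would force $P=P_0$.

Let $S=R/(P)$ and $T=L\otimes S$, with fraction fields $F$ and $E$. Then $E/F$ is a constant field extension whose group is generated by $\sigma$. The bar extends to $E$, acting trivially on $L$. A superscript $+$ denotes the elements fixed by the bar.

A place of $E$ that is not centred on a maximal ideal of $T$ corresponds to a side of the square. For the left side, write $R=\F_2[\xi^{\pm1},\eta^{\pm1}]$ with $\eta=y^n$ and $\xi$ equal to $x$ times a power of $y$. Then $P\equiv1+\eta\pmod\xi$. So $(\xi,\eta)=(0,1)$ is a smooth rational point with uniformizer $\xi$, and there is no other point on this side.

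Thus there are four places at infinity, all rational over $\F_2$. Their valuations $\nu_1,\nu_2,\nu_3,\nu_4$ take the values $i,-i,j,-j$ on $x^iy^j$. The bar exchanges $\nu_1$ with $\nu_2$ and $\nu_3$ with $\nu_4$.

For a fractional ideal $M$ of $T$ and $\kappa\in\Z^4$, put $|\kappa|=\sum\kappa_i$ and
\[
M(\kappa)=\{m\in M:\nu_i(m)\ge-\kappa_i\text{ for }i=1,\dots,4\}.
\]
Dimensions are taken over $L$.

\begin{lemma}\label{box}
Suppose $\kappa_1+\kappa_2\ge n-1$ and $\kappa_3+\kappa_4\ge n-1$. Then $T(\kappa)$ is spanned by the monomials with exponent in $\Lambda\cap([-\kappa_1,\kappa_2]\times[-\kappa_3,\kappa_4])$, and it has dimension $|\kappa|+2-n$.
\end{lemma}

Proof:
Represent an element of $T(\kappa)$ by a Laurent polynomial with exponents in some rectangle containing the given one. Suppose this rectangle extends further to the left. Its first column is a monomial times a polynomial in $y^n$. The bound on $\nu_1$ forces this column to be divisible by $1+y^n$, which is the first column of $P$. The rectangle has width at least $n$, so we can remove the column by subtracting a multiple of $P$ without leaving the rectangle. The other sides are treated in the same way.

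The multiples of $P$ inside the given rectangle are indexed by a rectangle whose sides are shorter by $n$. The difference of the two rectangles splits into $|\kappa|+2-n$ horizontal or vertical runs of $n$ integer points. Each run contains exactly one point of $\Lambda$.
\x

By the Riemann-Roch theorem on the complete, possibly singular, curve, there is an integer $e(M)$ with
\[
\dim M(\kappa)\ge|\kappa|+e(M),
\]
and equality holds when $|\kappa|$ is large. We have $e(\overline M)=e(M)$ and $e(gM)=e(M)+\sum\nu_i(g)$. Also $e(M')-e(M)=\dim M'/M$ when $M\subset M'$. The ring $T$ is Gorenstein, being that of a plane curve. So $M\mapsto(T:M)$ is an involution preserving these relative dimensions \cite{Ba}. With Lemma \ref{box} this gives
\begin{equation}\label{euler}
e(M)+e\bigl((T:M)\bigr)=2e(T)=4-2n .
\end{equation}

\subsection{Self-Dual Ideals}

The cyclic extension $E/F$ is unramified, and every valuation of $x^n$ is divisible by $n$. So $x^n$ is a local norm everywhere. By Hasse's norm theorem it is the norm of some $\beta\in E$. We make $E$ into an $\A$-module by letting $L\otimes R$ act by multiplication and setting
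\[
Xm=\beta\,\sigma(m).
\]
The powers of $\sigma$ are linearly independent, so the kernel of this action is $P\A$. The monomial $X^iY^j$ adds $(i,-i,j,-j)$ to the four valuations, because this shift is additive in $(i,j)$ and is known on $\Lambda$.

The element $\beta\bar\beta\in E^+$ has norm $1$. By Hilbert's Theorem 90 there is a nonzero $\delta$ with
\begin{equation}\label{delta}
\delta\in E^+,\qquad\sigma(\delta)=\beta\bar\beta\,\delta .
\end{equation}
We are free to multiply $\delta$ by a nonzero element of $F^+$. Define
\[
[m,m']=\delta\, m\,\overline{m'},\qquad h(m,m')=\Tr_{E/F}[m,m'] .
\]
Then $[Xm,Xm']=\sigma[m,m']$, and it follows that $h(\alpha m,m')=h(m,\alpha^*m')$ for all $\alpha\in\A$. Let $\Pi_m$ be the self-adjoint operator $v\mapsto h(v,m)m$. Expanding the trace gives
\begin{equation}\label{Pi}
\Pi_m=\sum_{i=0}^{n-1}[m,X^im]\,X^i .
\end{equation}
We call a fractional ideal $M$ \emph{self-dual for} $\delta$ if $XM=M$ and $(T:M)=\delta\overline M$.

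\begin{lemma}\label{operator}
Let $M$ be self-dual for $\delta$. There are $m\in M$ and $K=K_{A,B}$ with $AB\ne0$ such that $M=\A m$ and $\det K=\eps^lP$, and such that $PK^{-1}$ lies in $\A$ and acts on $E$ as $\Pi_m$.
\end{lemma}

Proof:
Write $e=e(M)$. We first show that
\begin{equation}\label{vanish}
\dim M(\kappa)=\max(0,|\kappa|+e)\qquad\text{for every }\kappa .
\end{equation}
Suppose $M(\kappa)\ne0$, and take $m$ in it with $\nu_2(m)$ least. Then $\nu_2(m)=-\kappa_2$, since otherwise $Xm$ would lie in $M(\kappa)$ and have smaller valuation. So $Xm,\dots,X^jm$ are independent modulo $M(\kappa)$, and they lie in $M(\kappa+(0,j,0,0))$. For large $j$ this gives $\dim M(\kappa)+j\le|\kappa|+j+e$, which proves (\ref{vanish}).

Self-duality and (\ref{euler}) give $e+\nu_1(\delta)+\nu_3(\delta)=2-n$. Choose $\kappa$ with
\[
\kappa_1+\kappa_2=\nu_1(\delta)+l,\qquad\kappa_3+\kappa_4=\nu_3(\delta)+l .
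\]
Then $|\kappa|+e=1$. By (\ref{vanish}) we have $M(\kappa)=Lm$, where $\nu_i(m)=-\kappa_i$ for each $i$.

The $4J+1$ elements $X^im$ and $Y^jm$ with $|i|,|j|\le J$ are independent, as their valuations show. By (\ref{vanish}) they form a basis of $M(\kappa+(J,J,J,J))$. Hence $M=\A m$.

The element $[m,X^im]$ lies in $T$, and its valuations are $(-l-i,-l+i,-l,-l)$. By Lemma \ref{box} and (\ref{Pi}), the operator $\Pi_m$ is the action of a nonzero $N\in\A$ with exponents in $[-l,l]^2$. The element $N+N^*$ acts as zero, and this square is too small to support a nonzero multiple of $P$. Therefore $N^*=N$.

The four elements $m$, $Xm$, $Ym$, $XYm$ lie in $M(\kappa+(0,1,0,1))$, which has dimension $3$. So $K_0m=0$ for some nonzero $K_0\in\A$ with exponents in $\{0,1\}^2$. Then $K_0N$ acts as zero, so it is a nonzero multiple of $P$. Its exponents lie in $[-l,l+1]^2$, a square of side $n$. It follows that
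\[
K_0N=cX^{-l}Y^{-l}P\qquad\text{with } c\in L^*,
\]
and that all four coefficients of $K_0$ are nonzero.

Put $K=X^lY^lc^{-1}K_0$. Then $KN=NK=P$. Applying $*$ gives $\eps K^*N=P$, so $K$ is Hermitian. Its exponents lie in $\{l,l+1\}^2$, so $K=K_{A,B}$ with $AB\ne0$. Finally $\eps^{-l}\det K$ is admissible by Lemma \ref{necessary}, and it divides $P^n$ in $R$. As $P$ is irreducible, it equals $P$.
\x

\subsection{Prescribing the Ideal at $(1,1)$}

For a maximal ideal $\p$ of $S^+$, a subscript $\p$ will denote the tensor product over $S^+$ with the completion of $S^+$ at $\p$. Thus $F_\p$ is the product of the completions of $F$ at the places above $\p$. Let $\p_0$ be the ideal below the point $(1,1)$. Then $S_{\p_0}=\OO/(P)$, and this ring is reduced because it embeds in $F_{\p_0}$. By (\ref{matrix}), $E_{\p_0}$ is a module over $M_n(F_{\p_0})$, and we identify it with the module of columns $F_{\p_0}^n$.

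\begin{lemma}\label{ideal}
Let $H\in M_n(\OO)$ be Hermitian with $\det H=\eps^lP$, and let $\lambda\in\F_2$. There exist a unit $u=\bar u$ of $\OO$ with $\chi(u)=\lambda$, an element $\delta$ as in (\ref{delta}), an ideal $M$ self-dual for $\delta$, and $m_0\in E_{\p_0}$, such that
\[
M_{\p_0}=M_n(\OO)\,m_0\qquad\text{and}\qquad\Pi_{m_0}\equiv uPH^{-1}\pmod P .
\]
\end{lemma}

Proof:
Start with any $\delta$ as in (\ref{delta}). For each $\p$ we construct an invertible $c_\p\in F_\p^+$ and a local ideal $M_\p$ that is self-dual for $c_\p\delta$. We then replace the $c_\p$ by one global element.

For almost all $\p$, both $\beta$ and $\delta$ are units of $T_\p$, and we take $c_\p=1$ and $M_\p=T_\p$.

Consider one of the remaining $\p\ne\p_0$. The extension $T_\p/S_\p$ is finite \'etale, and $S_\p$ is complete and semilocal with finite residue fields. So $x^n$ is the norm of a unit $\beta_0\in T_\p$. Hilbert's Theorem 90 holds for cyclic Galois extensions of semilocal rings. Applied to $E_\p/F_\p$ it gives an invertible $g$ with $Xg=\beta_0g$. Applied to $T_\p^+/S_\p^+$ it gives a unit $\delta_0$ with $\sigma(\delta_0)=\beta_0\bar\beta_0\delta_0$. Then $c_\p=\delta_0/[g,g]$ lies in $F_\p^+$, and $M_\p=gT_\p$ is self-dual for $c_\p\delta$.

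Now take $\p=\p_0$. The adjoint for $h$ is the operation $*$, so $h(v,v')=\gamma\,v'^*v$ with $\gamma\in F_\p^+$ invertible. The matrix $G=PH^{-1}$ has entries in $\OO$ and satisfies $G^*=G$. Since $P$ is squarefree in $\OO$, the image of $G$ has rank one over each factor of $F_\p$. It can therefore be written $\gamma'm_1m_1^*$, with $\gamma'\in F_\p^+$ invertible and $m_1$ a column that is nonzero in each factor. Note that $Hm_1=0$.

Let $u=\bar u$ be any unit of $\OO$, and put
\[
c_\p=u\gamma'/\gamma,\qquad M_\p=M_n(\OO)\,m_1 .
\]
For the form $c_\p h$ we then have $\Pi_{m_1}=uG$. A column $v$ satisfies $c_\p h(M_\p,v)\subset S_\p$ if and only if $\gamma'm_1v^*$ has entries in $S_\p$. This holds for $v\in M_\p$. Conversely, if it holds, lift $\gamma'm_1v^*$ to $Z\in M_n(\OO)$. Then $HZ=PZ'$ with $Z'\in M_n(\OO)$, so $Z=GZ'$ and $v=Z'^*m_1\in M_\p$. As $T_\p$ is its own dual for the trace to $S_\p$, this shows that $M_\p$ is self-dual for $c_\p\delta$.

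Let $\omega$ be the quadratic idele class character of $F/F^+$. By class field theory \cite{We}, its kernel consists of the products of a principal idele and the norm of an idele of $F$. Regard $(c_\p)$ as an idele, with component $1$ at infinity. We will choose $u$ so that this idele lies in the kernel.

The places at infinity split in $F/F^+$. At a ramified place every monomial is congruent to its inverse, and hence to $1$. So only places above $\p_0$ can ramify. Put
\[
u_1=1+x^n+x^{-n},\qquad u_2=1+y^n+y^{-n}.
\]
These are units of $\OO$, with $\chi(u_1)=1$ and $\chi(u_2)=0$.

In $F^+$ the function $u_1$ has a single pole, which is rational and of order $n$. So its divisor of zeros has degree $n$. At such a zero, the minimal polynomial $Z^2+(1+u_1)Z+1$ of $x^n$ over $F^+$ reduces to $Z^2+Z+1$. The zero is therefore inert exactly when its degree is odd. It follows that the local components of $\omega$ away from $\p_0$ have product $(-1)^n=-1$ on $u_1$. By reciprocity, the components above $\p_0$ also have product $-1$ on $u_1$. The same holds for $u_2$.

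Hence $\omega((c_\p))=1$ either for both of $u=1,\ u_1u_2$ or for both of $u=u_1,\ u_2$. In each pair $\chi$ takes both values, so we can arrange that $\chi(u)=\lambda$.

Write $c_\p=c\,g_\p\bar g_\p$, with $c\in F^+$ and $(g_\p)$ an idele of $F$. The local ideals $g_\p M_\p$ are self-dual for $c\delta$, and almost all of them equal $T_\p$. They are the completions of a fractional ideal $M$, which is self-dual for $c\delta$. Replace $\delta$ by $c\delta$ and take $m_0=g_{\p_0}m_1$.
\x

We now combine the local and global constructions.

\begin{theorem}\label{realize}
Let $P\ne P_0$ be admissible, and let $r\geq1$ be odd and less than the multiplicity of $P$ at $(1,1)$. For each $\lambda\in\F_2$ there are $A,B\in L^*$ with $\det K_{A,B}=\eps^lP$ and
\[
W(A,B)=(-1)^\lambda\,2^{(n+r)/2}.
\]
\end{theorem}

Proof:
By Lemma \ref{width} we have $r<w<n$. Take $H$ from Lemma \ref{model}, then $u$, $M$ and $m_0$ from Lemma \ref{ideal}, and then $m$ and $K=K_{A,B}$ from Lemma \ref{operator}.

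The columns $m$ and $m_0$ both generate $M_{\p_0}$ over $M_n(\OO)$. So their entries are two generating $n$-tuples of one $\OO$-module. As $\OO$ is local, $m=gm_0$ for some $g\in GL_n(\OO)$. Then $\Pi_m=g\Pi_{m_0}g^*$, that is,
\[
PK^{-1}\equiv u\,g\,(PH^{-1})\,g^*\pmod P .
\]

Put $H'=u^{-1}(g^*)^{-1}Hg^{-1}$. This matrix is Hermitian of type $r$, with $\Arf H'=0$. The congruence says that $K^{-1}+H'^{-1}\in M_n(\OO)$. Also
\[
\det K/\det H'=u^n\det g\ \overline{\det g}.
\]
By Lemma \ref{compare}, $K$ has type $r$ and $\Arf K=\chi(u^n)=\lambda$. Now apply (\ref{gauss}).
\x

Proof of Theorem \ref{main}:
We have $W(A,0)=0$ because $f$ is a permutation. If $W(A,B)\ne0$ then $AB\ne0$ and $K_{A,B}$ has some type $r$. So $W(A,B)=\pm2^{(n+r)/2}$, and $r<\mu$ by Lemma \ref{necessary}.

Conversely, let $r<\mu$ be odd. If $r\ge3$, apply Theorem \ref{realize} to an admissible polynomial of multiplicity $\mu$. This polynomial is not $P_0$, whose multiplicity is $2$.

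Suppose $r=1$. The $n-1$ points of $\Lambda$ in the open square fall into $(n-1)/2$ symmetric pairs. If $n\ge5$, choose monomials $\phi_1,\phi_2$ from two different pairs and apply Theorem \ref{realize} to $P_0+D(\phi_1+\phi_2)\in\m^2$. If $n=3$, then exactly one of $a,b$ is zero. So $f$ is equivalent to $z^3$, whose Walsh values are $0$ and $\pm4$.
\x

\end{document}
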